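# Balanced Aggregation of Sample-Split Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Averaging over repeated splits makes cross-validated and cross-fit statistics reproducible. With independent splits, the number of model fits needed to reach a tolerance $\xi$ grows like $\xi^{-2}$. We show that this can be reduced to $\xi^{-1}$, up to logarithms, by changing only the joint distribution of the splits. Each split remains exactly uniform, so the usual statistical guarantees are preserved. For every statistic, the residual variance is at most a user-chosen factor, such as 1.1, above that of independent splitting. The faster rate holds for smooth estimators of any dimension and for nearest-neighbor rules, and it sets in with far fewer fits than observations. For smooth estimators, it is optimal among all adaptive procedures, up to a logarithmic factor. Under algorithmic stability alone, the exponent two cannot be improved.

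**Keywords:** Cross-Validation, Cross-Fitting, Reproducibility, Discrepancy

**JEL:** C13, C15, C63

## 1. Introduction

Cross-validation and cross-fitting are standard tools in applied econometrics. Both divide a sample into folds at random, and so both return an answer that depends on a seed. Ritzwoller and Romano (2023) document that this dependence can decide which model is selected and whether an effect is significant. Their remedy is to average over independent splits until two runs would agree, with high probability, to within a tolerance $\xi$.

The remedy is expensive. Every split requires new model fits, and the number of splits grows like $\xi^{-2}$. Their applications call for hundreds or thousands of repetitions, and they find that changing the number of folds does not help. Is this cost inherent in reproducibility, or does it come from sampling the splits independently?

We give two main results. First, for two broad classes of statistics, the cost can be reduced to roughly its square root. We construct dependent splits whose average converges to the same limit at rate $1/g$, up to logarithms, where $g$ is the number of repetitions. The splits are designed jointly, using the data, yet each is exactly uniform given the data. For statistics outside the two classes, the residual variance is never much larger than under independent splitting.

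Second, we determine the limits of such improvements. For smooth statistics of $n$ observations, the smallest possible number of fits is of order $1/(n\xi)$, up to the square root of a logarithm, at all tolerances between orders $n^{-2}$ and $n^{-1}$. If the estimator is known only to be stable, in the sense of Ritzwoller and Romano (2023), then no procedure improves on the exponent two while using fewer than about $n/4$ fits.

Section 2 describes the problem through two examples. Section 3 introduces the procedure and gives guarantees that hold for every statistic. Section 4 derives the faster rates and the lower bounds. Section 5 discusses implementation and the cases that our results leave open. Proofs are in the Appendix.

The main difficulty is that $g$ splits must integrate an unknown function from a space whose dimension is far larger than $g$. We address this by building all of the splits at once, one observation at a time. The error then becomes a martingale, and each increment is a sum of $g$ terms that can be made to nearly cancel. Every observation supplies $g$ new choices, which are used to control its own increment.

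### 1.1 Related Literature

Repeated cross-fitting is recommended by Chernozhukov et al. (2018). Ritzwoller and Romano (2023) formalize reproducibility and give a stopping rule. Williams and Schuler (2026) address the same concern through bagging. These procedures use independent draws and converge at the Monte Carlo rate.

Balanced resampling has a long history (McCarthy, 1969; Davison et al., 1986; Graham et al., 1990; Shao, 1993). Ordinary $k$-fold splitting already removes first-order residual randomness. O'Connell and Speiser (2026) show that pair-balanced partitions remove the second-order term, but note that exact pair balance requires more fits than leave-one-out. Our gains arise well below that threshold. Chattopadhyay et al. (2026) study antithetic couplings for a different form of cross-validation, based on added noise.

Our main tool is the Gram–Schmidt walk of Bansal et al. (2019), as analyzed by Harshaw et al. (2024). We apply it across repetitions, where they apply it across experimental units. The idea of advancing many simulation paths together comes from Array-RQMC and sequential quasi-Monte Carlo (L'Ecuyer et al., 2008; Gerber and Chopin, 2015), whose proven rates deteriorate with the dimension of the state. A related idea appears in constructions of small sample spaces (Karger and Koller, 1997).

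Discrepancy methods have also been used to thin a pool of independent draws (Dwivedi and Mackey, 2024; Bansal and Jiang, 2025; Carrell et al., 2025). Kernel thinning attains error $1/g$ times a kernel norm of the integrand. With the natural kernels, this does not yield our bounds. For smooth statistics it involves a Hilbert–Schmidt norm, which grows with the dimension. For nearest-neighbor rules it improves on independent splitting only once $g$ exceeds $n$.

The change in exponent parallels that obtained for trace estimation by Meyer et al. (2021). Our lower bounds adapt a Gaussian conditioning argument from that literature (see, e.g., Jiang et al., 2021).

## 2. The Cost of Independent Splitting

A researcher observes data $D=(D_i)_{i=1}^n$, where $n=kb$ and $k\ge 2$. A *cross-split* $\mathsf r=(\mathsf s_1,\dots,\mathsf s_k)$ is an ordered partition of $[n]=\{1,\dots,n\}$ into $k$ folds of size $b$. Let $a(\mathsf r)=a(\mathsf r,D)$ be any real-valued statistic. The leading case is

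$$
a(\mathsf r)=\frac1n\sum_{j=1}^k\sum_{i\in \mathsf s_j}\psi\big(D_i,\hat\eta(D_{\tilde{\mathsf s}_j})\big),\tag{1}
$$

where $\psi$ is a loss or a score and $\hat\eta(D_{\tilde{\mathsf s}_j})$ is a model fit to the complement of the $j$th fold. One evaluation of (1) costs $k$ fits.

Unless stated otherwise, probabilities and moments are conditional on $D$. For a uniformly distributed cross-split, write

$$
\bar a=\mathbb E[a(\mathsf r)]\qquad\text{and}\qquad v=\operatorname{Var}(a(\mathsf r)).
$$

The complete average $\bar a$ has no residual randomness, but is usually infeasible to compute. It is approximated by

$$
\hat a_g=\frac1g\sum_{l=1}^g a(\mathsf r_l).\tag{2}
$$

Following Ritzwoller and Romano (2023), we call an output $\hat a$ *$(\xi,\beta)$-reproducible* if $P\{|\hat a-\hat a'|\ge\xi\}\le\beta$, where $\hat a'$ comes from an independent run on the same data. By Chebyshev's inequality, it suffices that

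$$
\operatorname{Var}(\hat a)\le \beta\xi^2/2.\tag{3}
$$

Independent cross-splits give $\operatorname{Var}(\hat a_g)=v/g$, and so call for $g$ of order $v/\xi^2$.

### 2.1 Cross-Validating a Smooth Estimator

Suppose that a scalar outcome is predicted by its training mean under squared loss. Let $\hat\sigma^2$ be the sample variance, and let $\Delta_j$ be the difference between the mean of the $j$th fold and the sample mean. Then

$$
a(\mathsf r)=\hat\sigma^2+\frac{2k-1}{k(k-1)^2}\sum_{j=1}^k\Delta_j^2 .
$$

The residual standard deviation is of order $1/n$. This is also the order of the differences in risk between nested, correctly specified parametric models, so it matters for model selection. Independent splitting costs order $1/(n\xi)^2$ fits.

### 2.2 Cross-Fitting a Local Estimator

Suppose that the observations form $n/2$ well-separated pairs, and that each is matched to its nearest neighbor in the training sample. Let the score be zero if an observation is matched to its partner and one otherwise. Then $a(\mathsf r)$ is the fraction of pairs that share a fold.

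Here, the residual standard deviation is of order $n^{-1/2}$, the order of a standard error. Independent splitting costs order $1/(\sqrt n\,\xi)^2$ fits.

## 3. Balanced Aggregation

Identify a cross-split with its vector of fold labels $J=(J_1,\dots,J_n)$. A uniform cross-split can be generated sequentially, through

$$
P\{J_t=j\mid J_{<t}\}=\frac{n_{t,j}}{n-t+1},\qquad n_{t,j}=b-\#\{i<t:J_i=j\}.\tag{4}
$$

We run $g$ copies of this process. Each copy follows (4) exactly, but the $g$ draws at each step are dependent. The following lemma supplies the dependence. Throughout, $c_k=\log_2(6k)$.

**Lemma 1.** *Fix $\phi\in(0,1)$. Let $p_1,\dots,p_g$ be probability vectors on $[k]$, and let $x_{l,j}$, for $l\in[g]$ and $j\in[k]$, lie in the unit ball of a Hilbert space. One can sample labels $I_1,\dots,I_g$, in polynomial time given the inner products, such that $I_l\sim p_l$ for each $l$ and*

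$$
\operatorname{Var}\Big(\sum_{l=1}^g h_{l,I_l}\Big)\le\frac1\phi\sum_{l=1}^g\operatorname{Var}\big(h_{l,I_l}-\langle\theta,x_{l,I_l}\rangle\big)+\frac{c_k\|\theta\|^2}{1-\phi}
$$

*for every real array $(h_{l,j})$ and every vector $\theta$.*

The second term does not grow with $g$. Thus, the part of $h$ that is linear in $x$ has a sum of bounded variance.

The user specifies *features* $x_t(J_{\le t})$, for $t\in[n]$, with values in the unit ball of a Hilbert space. These may depend on the data in any way. Section 4 gives two explicit choices.

---

**Algorithm 1: Balanced Aggregation**

*Input:* Data $D$, numbers of folds $k$ and cross-splits $g$, features $(x_t)$, and $\phi\in(0,1)$.

1. For $t=1,\dots,n$:
   - For each $l\in[g]$, compute the probabilities $p_l$ from (4), using the labels $J^l_{<t}$.
   - Set $x_{l,j}=x_t(J^l_{<t},j)$ if $p_{l,j}>0$, and $x_{l,j}=0$ otherwise.
   - Draw $(J^1_t,\dots,J^g_t)$ with Lemma 1.
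2. Let $\mathsf r_l$ be the cross-split with labels $J^l$, and return $\hat a_g$.

*Notes:* Step 1 does not evaluate the statistic. The $kg$ fits in Step 2 can be run in parallel.

---

### 3.1 Validity

The first result places no conditions on the data, the statistic, or the choice of features.

**Theorem 1.** *Under Algorithm 1, the following statements hold.*

*(i) Each $\mathsf r_l$ is uniformly distributed given $D$. In particular, $\mathbb E[\hat a_g]=\bar a$.*

*(ii) For every convex function $f$, we have $\mathbb E[f(\hat a_g)]\le\mathbb E[f(a(\mathsf r))]$.*

*(iii) $\operatorname{Var}(\hat a_g)\le v/(\phi g)$.*

By Part (i), the pair $(D,\mathsf r_l)$ has the same distribution as under ordinary splitting, even if the features use the outcomes. Any guarantee that allows arbitrary dependence across splits therefore carries over. For example, if $a(\mathsf r)$ is a valid $p$-value, then so is $2\hat a_g$ (Vovk and Wang, 2020).

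Part (ii) holds for each $D$, so aggregation cannot increase any convex risk. Likewise, if a cross-fit estimator has an asymptotically linear expansion whose remainder is small in mean square, then $\hat a_g$ has the same expansion. Part (iii) bounds the cost of choosing the features badly.

### 3.2 A Variance Bound

The gain from choosing the features well is expressed through the martingale increments

$$
d_t(J_{\le t})=\mathbb E[a(\mathsf r)\mid J_{\le t}]-\mathbb E[a(\mathsf r)\mid J_{<t}],
$$

which satisfy $v=\sum_t\mathbb E[d_t^2]$.

**Theorem 2.** *Under Algorithm 1, for every statistic and all vectors $\theta_1,\dots,\theta_n$,*

$$
\operatorname{Var}(\hat a_g)\le\frac{1}{\phi g}\sum_{t=1}^n\mathbb E\Big[\operatorname{Var}\big(d_t-\langle\theta_t,x_t\rangle\mid J_{<t}\big)\Big]+\frac{c_k}{(1-\phi)g^2}\sum_{t=1}^n\|\theta_t\|^2.\tag{5}
$$

*The moments on the right-hand side refer to a single uniform cross-split.*

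The bound is a sum of $n$ ridge regression losses. The part of each increment that the features predict contributes variance of order $1/g^2$, and only the residual is averaged at the Monte Carlo rate. The algorithm does not need to know the coefficients $\theta_t$, which may differ across observations.

The proofs of Theorems 1 and 2 do not use the form of (4). They apply to any randomized algorithm that makes a fixed number of sequential choices among $k$ options.

## 4. Theoretical Analysis

We now apply Theorem 2 to classes that generalize the two examples of Section 2. We write $x\lesssim y$ if $x\le Cy$ for a constant $C$ that depends only on $k$ and $\phi$.

### 4.1 Smooth Statistics

Let $y_1,\dots,y_n$ be vectors of norm at most one in a Hilbert space $H$, known to the user, with mean $\bar y$. For a bounded self-adjoint operator $A$, define

$$
\Delta_j=\frac1b\sum_{i\in\mathsf s_j}(y_i-\bar y)\qquad\text{and}\qquad Q_A(\mathsf r)=\sum_{j=1}^k\langle\Delta_j,A\Delta_j\rangle .
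$$

**Assumption 1 (Smoothness).** There are a constant $a_0$ and an operator $A$, with $\|A\|_{\mathrm{op}}\le L$, such that

$$
|a(\mathsf r)-a_0-Q_A(\mathsf r)|\le L\max_j\|\Delta_j\|^3\quad\text{for every }\mathsf r .
$$

This is a second-order Taylor expansion in the fold means. There is no linear term because $\sum_j\Delta_j=0$. The user does not need to know $A$.

As features, we use the expected final sum of the fold that observation $t$ joins. That is, with $R=\sqrt{8n\log(2g)}$, set

$$
M_{t,j}=\sum_{i\le t:\,J_i=j}(y_i-\bar y)+\frac{n_{t+1,j}}{n-t}\sum_{i>t}(y_i-\bar y),\qquad x_t=\frac{M_{t,J_t}}{\max\{R,\|M_{t,J_t}\|\}},\tag{6}
$$

where the second sum is dropped when $t=n$. Only the inner products $\langle y_i,y_{i'}\rangle$ are needed to run the algorithm.

**Theorem 3.** *Suppose that Algorithm 1 uses the features (6). For every statistic and every bounded self-adjoint $A$,*

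$$
\operatorname{Var}(\hat a_g)\lesssim\frac{\operatorname{Var}(a-Q_A)}{g}+\|A\|_{\mathrm{op}}^2\Big(\frac{\log(2g)}{n^2g^2}+\frac1{n^3g}\Big).
$$

*In particular, under Assumption 1,*

$$
\operatorname{Var}(\hat a_g)\lesssim L^2\Big(\frac{\log(2g)}{n^2g^2}+\frac1{n^3g}\Big).\tag{7}
$$

The bound holds in finite samples, for every data set, and does not involve the dimension of $H$. Its first term dominates for $g\le n$, which covers every budget up to that of leave-one-out.

To translate (7) into a cost, set $\rho=L/(n\xi\sqrt\beta)$ and suppose that $\rho\ge2$. By (3), the output is $(\xi,\beta)$-reproducible once

$$
g\ge C\big(\rho\sqrt{\log\rho}+\rho^2/n\big).\tag{8}
$$

For fixed $\beta$, independent splitting requires $g$ of order $\rho^2$, already in the example of Section 2.1.

Assumption 1 holds for smooth regularized M-estimators. Let $\eta$ range over a Hilbert space, and let $\hat\eta$ minimize the training average of a convex loss $\ell(D_i,\eta)$ that includes any penalty. Write $\hat\eta_0$ for the full-sample minimizer.

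**Proposition 1.** *Consider the statistic (1), and suppose that:*

*(a) For $\|\eta-\hat\eta_0\|<\delta$, we have $\ell(D_i,\eta)=\langle y_i,\mathcal L(\eta)\rangle$ and $\psi(D_i,\eta)=\langle y_i,\Psi(\eta)\rangle$. The $H$-valued maps $\mathcal L$ and $\Psi$, and their first four derivatives, are continuous and bounded by $B$ on this ball.*

*(b) The Hessian of the full-sample average loss at $\hat\eta_0$ is at least $\lambda I$, where $\lambda>0$.*

*(c) $|a(\mathsf r)|\le B$ for every $\mathsf r$.*

*Then Assumption 1 holds with a constant $L$ that depends only on $(k,B,\delta,\lambda)$.*

Three cases illustrate the conditions.

- For cross-validated ridge or kernel ridge regression with $|Y_i|\le1$ and $\|X_i\|\le1$, take $y_i=\tfrac12(1,Y_i^2,Y_iX_i,X_i\otimes X_i)$. The constant $L$ depends on the penalty but not on the dimension, and the same splits serve every value of the penalty.
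- For ridge-penalized logistic regression with $\|X_i\|\le1$, let $y_i$ collect a constant and the Taylor coefficients of the $i$th logistic loss at $\hat\eta_0$, rescaled to have norm at most one.
- If the data lie in a cube of fixed dimension, let $y_i$ represent evaluation at $D_i$ in a Sobolev space of sufficiently high order. Condition (a) then holds for all infinitely differentiable parametric losses and scores, so the splits can be drawn before the model is chosen.

### 4.2 Local Statistics

Nearest-neighbor rules are not smooth functions of fold means. They are, however, combinations of many known functions, each of which involves few observations.

Let $(e_\alpha)$ be a finite collection of known real functions of the cross-split. Suppose that exchanging the folds of observations $i$ and $i'$ changes $e_\alpha$ by at most $\omega_{\alpha,i}+\omega_{\alpha,i'}$, for known constants $\omega_{\alpha,i}\ge0$. Define

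$$
\Omega=\max_i\sum_\alpha\omega_{\alpha,i}\qquad\text{and}\qquad w_{t,\alpha}=\omega_{\alpha,t}+\frac1{n-t}\sum_{i>t}\omega_{\alpha,i},
$$

where the last term is dropped when $t=n$. With the convention $0/0=0$, we use the features

$$
x_t=\left(\frac{\mathbb E[e_\alpha\mid J_{\le t}]-\mathbb E[e_\alpha\mid J_{<t}]}{\sqrt{2\Omega\, w_{t,\alpha}}}\right)_{\alpha}.\tag{9}
$$

**Theorem 4.** *The features (9) have norm at most one. If Algorithm 1 uses them, then for every statistic and every coefficient vector $\gamma$,*

$$
\operatorname{Var}(\hat a_g)\le\frac{1}{\phi g}\operatorname{Var}\Big(a-\sum_\alpha\gamma_\alpha e_\alpha\Big)+\frac{4c_k}{1-\phi}\cdot\frac{n\Omega^2\|\gamma\|_\infty^2}{g^2}.
$$

When $a=\sum_\alpha\gamma_\alpha e_\alpha$, the usual bounded-differences argument bounds the variance under independent splitting by $4n\Omega^2\|\gamma\|_\infty^2/g$. Theorem 4 gives the same bound, up to a constant, with $g^2$ in place of $g$. There is no dependence on the number of functions $e_\alpha$.

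**Assumption 2 (Locality).** Each observation ranks the others by distance, with ties broken by a fixed rule. The score of observation $i$ in (1) lies in $[-1,1]$ and depends on the training sample only through the set of its $\kappa$ nearest training observations, where $\kappa\le n-b$. For every $q$, no observation is among the $q$ nearest neighbors of more than $\Gamma q$ others.

The last condition holds for points in Euclidean space with distinct pairwise distances, with $\Gamma$ depending only on the dimension (Devroye et al., 1996, Chapters 5 and 11). The rule applied to the neighbors is unrestricted and need not be known.

**Corollary 1.** *Under Assumption 2, there are features, depending on the data only through the rankings, for which*

$$
\operatorname{Var}(\hat a_g)\le C\,\frac{\log^{2\kappa+2}(2ng)}{n g^2}\quad\text{for all }g\ge1,
$$

*where $C$ depends only on $(k,\phi,\kappa,\Gamma)$. For fixed $\kappa$, the features can be computed in polynomial time.*

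The cost falls from $1/(\sqrt n\,\xi)^2$ to $1/(\sqrt n\,\xi)$, up to logarithms. The improvement therefore extends to unstable estimators whose residual randomness is as large as their sampling error.

### 4.3 Lower Bounds

We now allow a much larger class of procedures. A procedure sees the data and the vectors $y_i$. It may fit the model to $m$ nonempty training sets of any size, chosen adaptively and at random. After each fit, it observes the fitted parameter and the scores of all $n$ observations. It then returns any function $\hat a$ of what it has seen.

A simple family of estimators gives the lower bounds. Each observation has one of $d$ types, and $D_i=y_i\in\mathbb R^d$ is the indicator vector of its type. For a symmetric matrix $W$, unknown to the procedure, set

$$
\hat\eta(D_{\tilde{\mathsf s}})=\frac1{|\tilde{\mathsf s}|}\sum_{i\in\tilde{\mathsf s}}Wy_i\qquad\text{and}\qquad\psi(D_i,\eta)=\langle y_i,\eta\rangle.\tag{10}
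$$

Ritzwoller and Romano (2023) call a statistic *sample stable* if, for each $q\le b$, replacing $q$ training observations by independent copies changes a held-out score by $O(\sqrt q/(n-b))$ in $L^2$ and in $L^4$.

**Theorem 5.** *There are universal constants $c,C>0$ with the following property. Let $m\ge1$ and $d=4(m+1)$, and suppose that at least $d/2$ types have sample frequency at least $1/(2d)$. Consider any procedure that uses $m$ fits.*

*(i) There is a matrix $W$ for which Assumption 1 holds with $L=1$ and*

$$
P\{|\hat a-\bar a|\ge c/(nm)\}\ge1/2 .
$$

*(ii) There is a matrix $W$ for which (10) is sample stable with constant $C$, under independent uniform types, and*

$$
P\{|\hat a-\bar a|\ge c/(n\sqrt m)\}\ge1/2 .
$$

Data that satisfy the frequency condition exist whenever $d\le n$. Independent uniform types satisfy it with probability at least $1-2e^{-n/(8d)}$, by the Chernoff and Markov inequalities.

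Any lower bound must require some accuracy, since a constant is perfectly reproducible. A weak requirement is enough. Suppose that $\hat a$ is $(\xi,\beta)$-reproducible with $\beta<1/4$, and has a median $\mu$ within $\xi$ of $\bar a$. Since $P\{|\hat a-\hat a'|\ge\xi\}\ge\frac12P\{|\hat a-\mu|\ge\xi\}$, we have $P\{|\hat a-\bar a|\ge2\xi\}<1/2$.

Thus, in the range $m\le n/4-1$, a procedure with these properties for all smooth statistics needs $m\ge c/(2n\xi)$ fits. This matches (8) up to the factor $\sqrt{\log\rho}$. A procedure with these properties for all stable statistics needs $m\ge c^2/(2n\xi)^2$ fits. Some structure beyond stability is therefore necessary for the faster rate.

## 5. Recommendations for Practice

Algorithm 1 changes only the way that the splits are drawn. The estimator, the equal weights, and the limit $\bar a$ are the same as in ordinary repeated cross-validation or cross-fitting.

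The main choice is the set of features. For M-estimators, we recommend (6), with $y_i$ built from sufficient statistics or from derivatives at a full-sample fit. For nearest-neighbor rules, we recommend the features in Corollary 1. Two sets of features can be concatenated and divided by $\sqrt2$, which doubles the second term in (5). Setting $\phi=0.8$ limits the increase in variance to 25 percent if the features turn out to be useless.

The constant $L$ will rarely be known, so residual randomness should be measured. Cross-splits from one run are dependent, and their sample variance will not reveal the gain. We recommend computing a standard error across several independent runs, and doubling $g$ until it is small enough. Parts (i) and (ii) of Theorem 1 continue to hold if the reported value comes from a fresh run. We have not established a finite-sample reproducibility guarantee for this data-driven choice of $g$.

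The method has three further limitations. First, drawing the splits takes $O(n\log(kg))$ calls to the Gram–Schmidt walk, each on $g$ vectors, so the method is intended for models that are costly to fit. We have not studied its numerical performance. Second, an estimator with its own independent seed contributes additional variance of order $1/g$, which balancing the splits does not remove. Third, we do not prove a faster rate for random forests, or for the Lasso when its support varies across splits. For these estimators Theorems 1 and 2 still apply, and the remaining problem is to find inexpensive features that predict the increments $d_t$.

## Appendix A. Proofs for Section 3

We use the following result.

**Theorem A.1** (Harshaw et al., 2024, Section 6). *Let $z_1,\dots,z_g$ be Euclidean vectors with $\zeta=\max_l\|z_l\|>0$, and let $\phi\in(0,1)$. Let $\mathbf B$ be the matrix whose $l$th column stacks $\sqrt\phi$ times the $l$th standard basis vector of $\mathbb R^g$ on top of $\sqrt{1-\phi}\,z_l/\zeta$. The Gram–Schmidt walk design returns, in polynomial time, signs $\varepsilon\in\{-1,1\}^g$ with $\mathbb E[\varepsilon]=0$ and $\operatorname{Cov}(\mathbf B\varepsilon)\preceq I$.*

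Evaluating this covariance at the vector $(\mu/\sqrt\phi,\ \zeta\theta/\sqrt{1-\phi})$ gives

$$
\operatorname{Var}\Big(\sum_l\varepsilon_l\big(\mu_l+\langle\theta,z_l\rangle\big)\Big)\le\frac1\phi\sum_l\mu_l^2+\frac{\zeta^2\|\theta\|^2}{1-\phi}\tag{A.1}
$$

for all $\mu$ and $\theta$. If $\zeta=0$, independent signs satisfy (A.1). The result applies in a Hilbert space, because finitely many vectors span a Euclidean subspace.

### A.1 Proof of Lemma 1

We round the probabilities one binary digit at a time, following Lovász et al. (1986).

*Construction.* Set $T=\lceil\log_2(k\sqrt g)\rceil$. Draw independent uniform variables $U_l$ on $[0,1)$, and replace each cumulative sum $F$ of $p_l$ by $2^{-T}\lfloor2^TF+U_l\rfloor$. This gives independent probability vectors $q_l$, with entries in $2^{-T}\mathbb Z$, such that $\mathbb E[q_l]=p_l$ and $|q_{l,j}-p_{l,j}|\le2^{-T}$.

Now proceed through the stages $s=T,\dots,1$. At the start of stage $s$, the numbers $2^sq_{l,j}$, $j\in[k]$, are integers with an even sum. An even number of them are therefore odd. Choose $\nu_l\in\{-1,0,1\}^k$ to be nonzero exactly on the odd entries and to sum to zero. Define

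$$
z_l=2^{-s}\sum_j\nu_{l,j}x_{l,j}.
$$

Since $2^{-s}|\nu_{l,j}|\le q_{l,j}$, we have $\|z_l\|\le\zeta_s=\min\{1,k2^{-s}\}$. Draw signs from Theorem A.1, and replace $q_l$ by $q_l+2^{-s}\varepsilon_l\nu_l$. The result is a probability vector with entries in $2^{-(s-1)}\mathbb Z$.

After the last stage, $q_l$ is the indicator vector of a label $I_l$. The successive values of $(q_1,\dots,q_g)$ form a martingale started at $(p_1,\dots,p_g)$. Hence $I_l\sim p_l$.

*Variance.* Write $\tilde h_{l,j}=h_{l,j}-\langle\theta,x_{l,j}\rangle$. Consider the martingales $Y=\sum_l\langle h_l,q_l\rangle$ and $\tilde Y_l=\langle\tilde h_l,q_l\rangle$, whose terminal values are $\sum_lh_{l,I_l}$ and $\tilde h_{l,I_l}$.

At stage $s$, the increment of $\tilde Y_l$ is $\varepsilon_l\mu_l$, where $\mu_l=2^{-s}\langle\tilde h_l,\nu_l\rangle$. The increment of $Y$ is $\sum_l\varepsilon_l(\mu_l+\langle\theta,z_l\rangle)$. By (A.1), its conditional variance is at most

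$$
\frac1\phi\sum_l(\text{increment of }\tilde Y_l)^2+\frac{\zeta_s^2\|\theta\|^2}{1-\phi}.
$$

In the initial rounding, the increment of $Y$ is a sum of $g$ independent mean-zero terms. The $l$th term differs from the increment of $\tilde Y_l$ by at most $k2^{-T}\|\theta\|\le\|\theta\|/\sqrt g$. Since $(x+y)^2\le x^2/\phi+y^2/(1-\phi)$, the same bound holds in expectation, with $1$ in place of $\zeta_s$.

Summing over the stages and using the orthogonality of martingale increments gives

$$
\operatorname{Var}\Big(\sum_lh_{l,I_l}\Big)\le\frac1\phi\sum_l\operatorname{Var}(\tilde h_{l,I_l})+\frac{\|\theta\|^2}{1-\phi}\Big(1+\sum_{s\ge1}\zeta_s^2\Big).
$$

Finally, $1+\sum_{s\ge1}\zeta_s^2\le1+\log_2k+4/3\le c_k$. ∎

### A.2 Proofs of Theorems 1 and 2

Let $\mathcal F_t$ be generated by the first $t$ labels of all $g$ cross-splits. By Lemma 1, the distribution of $J^l_t$ given $\mathcal F_{t-1}$ is (4), which depends only on $J^l_{<t}$. Thus $J^l$ is uniform, which proves Theorem 1(i). Part (ii) follows from $f(\hat a_g)\le g^{-1}\sum_lf(a(\mathsf r_l))$.

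Next, write

$$
g(\hat a_g-\bar a)=\sum_{t=1}^nZ_t,\qquad Z_t=\sum_{l=1}^gd_t(J^l_{\le t}).
$$

The preceding paragraph implies that $\mathbb E[Z_t\mid\mathcal F_{t-1}]=0$. Hence $g^2\operatorname{Var}(\hat a_g)=\sum_t\mathbb E[\operatorname{Var}(Z_t\mid\mathcal F_{t-1})]$.

Apply Lemma 1 conditionally on $\mathcal F_{t-1}$, with $h_{l,j}=d_t(J^l_{<t},j)$ for feasible labels and $\theta=\theta_t$. This gives

$$
\operatorname{Var}(Z_t\mid\mathcal F_{t-1})\le\frac1\phi\sum_l\operatorname{Var}\big(d_t(J^l_{\le t})-\langle\theta_t,x_t(J^l_{\le t})\rangle\mid J^l_{<t}\big)+\frac{c_k\|\theta_t\|^2}{1-\phi}.
$$

Each $J^l$ is uniform, so taking expectations and summing over $t$ proves (5). Setting every $\theta_t=0$ proves Theorem 1(iii). ∎

## Appendix B. Proofs for Section 4

### B.1 Proof of Theorem 3

The last label is determined by the others, so only the steps $t<n$ contribute to (5). For such $t$, let $N=n-t$. Let $\bar y_t$ and $\Sigma_t$ be the mean and covariance operator of the uniform distribution on $y_{t+1},\dots,y_n$, and set $u_t=y_t-\bar y_t$. Then $\|u_t\|\le2$ and $|\operatorname{tr}(A\Sigma_t)|\le\|A\|_{\mathrm{op}}$.

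*Step 1: The increments of $Q_A$.* Given $J_{\le t}$, the rest of fold $j$ is a simple random sample of size $n_{t+1,j}$ from the last $N$ observations. Thus $M_{t,j}=\mathbb E[b\Delta_j\mid J_{\le t}]$, and

$$
b^2\,\mathbb E[Q_A\mid J_{\le t}]=\sum_j\langle M_{t,j},AM_{t,j}\rangle+\operatorname{tr}(A\Sigma_t)\sum_j\frac{n_{t+1,j}(N-n_{t+1,j})}{N-1},\tag{B.1}
$$

where the second term is zero if $N=1$.

We isolate the dependence of each term on $J_t$. By (6),

$$
M_{t,j}=K_{t,j}+\mathbf 1\{J_t=j\}\,u_t,\tag{B.2}
$$

where $K_{t,j}$ depends only on $J_{<t}$. The first term in (B.1) is therefore $2\langle M_{t,J_t},Au_t\rangle$ plus a function of $J_{<t}$. For the second term, note that $\sum_jn_{t+1,j}=N$ and

$$
\sum_jn_{t+1,j}^2=\sum_jn_{t,j}^2-2n_{t,J_t}+1.
$$

So, up to a function of $J_{<t}$, the second term equals $\tau_t=2\operatorname{tr}(A\Sigma_t)\,n_{t,J_t}/(N-1)$, with $\tau_t=0$ if $N=1$. Since $n_{t,J_t}\le N+1$, we have $|\tau_t|\le6\|A\|_{\mathrm{op}}$.

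Choose $\theta_t=2RAu_t/b^2$, so that $\|\theta_t\|\le4R\|A\|_{\mathrm{op}}/b^2$. Let $d_t^Q$ be the $t$th martingale increment of $Q_A$. Since $\|M_{t,J_t}-Rx_t\|=(\|M_{t,J_t}\|-R)_+$, we obtain

$$
\mathbb E\Big[\operatorname{Var}\big(d^Q_t-\langle\theta_t,x_t\rangle\mid J_{<t}\big)\Big]\le\frac{\|A\|_{\mathrm{op}}^2}{b^4}\,\mathbb E\Big[\big(4(\|M_{t,J_t}\|-R)_++6\big)^2\Big].\tag{B.3}
$$

*Step 2: Truncation.* Consider a Hilbert-valued martingale started at zero, with $n$ increments of norm at most $c$. The probability that its norm ever reaches $x$ is at most $2\exp(-x^2/(2nc^2))$ (Pinelis, 1994, Theorem 3.5). By (B.2), $(M_{t,j})_t$ is such a martingale with $c=2$. Hence

$$
P\{\|M_{t,j}\|\ge x\}\le2e^{-x^2/(8n)}.\tag{B.4}
$$

A union bound over $j$ gives

$$
\mathbb E\big[(\|M_{t,J_t}\|-R)_+^2\big]\le k\int_0^\infty4x\,e^{-(R+x)^2/(8n)}\,dx\le16kn\,e^{-R^2/(8n)}=\frac{8kn}{g}.
$$

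*Step 3: Conclusion.* Decompose $d_t$ into $d^Q_t$ and the increment of $a-Q_A$. The second moments of the latter sum to $\operatorname{Var}(a-Q_A)$. By Theorem 2 and (B.3),

$$
\operatorname{Var}(\hat a_g)\lesssim\frac{\operatorname{Var}(a-Q_A)}g+\frac{n\|A\|^2_{\mathrm{op}}}{b^4g}\Big(\frac ng+1\Big)+\frac{nR^2\|A\|_{\mathrm{op}}^2}{b^4g^2}.
$$

Substituting $b=n/k$ and $R^2=8n\log(2g)$ proves the first claim. Under Assumption 1, inequality (B.4) with $t=n$ gives

$$
\operatorname{Var}(a-Q_A)\le L^2\,\mathbb E\Big[\max_j\|\Delta_j\|^6\Big]\lesssim L^2/n^3,
$$

which proves (7). ∎

### B.2 Proof of Proposition 1

In this proof, constants depend only on $(k,B,\delta,\lambda)$. For $w\in H$ with $\|w\|\le2$, consider the equation

$$
\nabla_\eta\langle\bar y+w,\mathcal L(\eta)\rangle=0.
$$

It is solved by $(w,\eta)=(0,\hat\eta_0)$. Its left-hand side has three bounded continuous derivatives, and its derivative in $\eta$ at this solution is at least $\lambda I$. By the implicit function theorem, there is a constant $\delta'>0$ and a solution $\eta(w)$ on $\|w\|<\delta'$ whose first three derivatives are bounded by a constant. Decreasing $\delta'$ if necessary, the Hessian at $\eta(w)$ is at least $\lambda I/2$.

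The mean of $y_i$ over the complement of fold $j$ is $\bar y-\Delta_j/(k-1)$. If $\|\Delta_j\|<\delta'$, then $\eta(-\Delta_j/(k-1))$ is a stationary point of the convex training loss, with positive definite Hessian. It is therefore the unique minimizer. Thus, whenever $\max_j\|\Delta_j\|<\delta'$,

$$
a(\mathsf r)=\frac1k\sum_jF(\Delta_j),\qquad F(w)=\big\langle\bar y+w,\ \Psi\big(\eta(-w/(k-1))\big)\big\rangle .
$$

Expand $F$ to second order at zero. The linear terms cancel, since $\sum_j\Delta_j=0$. This gives the inequality in Assumption 1, with $a_0=F(0)$ and $A=\nabla^2F(0)/(2k)$.

If instead $\max_j\|\Delta_j\|\ge\delta'$, then $|a(\mathsf r)-a_0-Q_A(\mathsf r)|$ is bounded by a constant, by (c) and $\|\Delta_j\|\le2$. The inequality again holds after $L$ is increased. ∎

### B.3 Proof of Theorem 4

Fix $t<n$, the labels $J_{<t}$, and two distinct labels $j,j'$ with $n_{t,j},n_{t,j'}>0$. Draw $I$ uniformly from $\{t+1,\dots,n\}$. Give label $j$ to observation $t$ and label $j'$ to observation $I$, and arrange the remaining labels uniformly.

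The resulting cross-split is uniform given $(J_{<t},J_t=j)$. Exchanging the labels of $t$ and $I$ gives a cross-split that is uniform given $(J_{<t},J_t=j')$. Therefore,

$$
\big|\mathbb E[e_\alpha\mid J_{<t},J_t=j]-\mathbb E[e_\alpha\mid J_{<t},J_t=j']\big|\le\omega_{\alpha,t}+\mathbb E[\omega_{\alpha,I}]=w_{t,\alpha}.
$$

Averaging over $j'$ shows that the $t$th increment of $e_\alpha$ is at most $w_{t,\alpha}$ in absolute value. For $t=n$, it is zero. Since $\sum_\alpha w_{t,\alpha}\le2\Omega$, it follows that $\|x_t\|\le1$.

Set $\theta_t=(\gamma_\alpha\sqrt{2\Omega\,w_{t,\alpha}})_\alpha$. Then $\|\theta_t\|^2\le4\Omega^2\|\gamma\|_\infty^2$, and $d_t-\langle\theta_t,x_t\rangle$ is exactly the $t$th increment of $a-\sum_\alpha\gamma_\alpha e_\alpha$. The result follows from Theorem 2. ∎

### B.4 Proof of Corollary 1

Choose an integer $q\ge\kappa$ such that $q^\kappa2^{\kappa-q}\le1/(ng)$. This is possible with $q\le C_\kappa\log(2ng)$. If $q>n-1$, replace it by $n-1$. Let $\mathcal N_i$ be the set of the $q$ nearest neighbors of observation $i$.

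For each $S\subseteq\mathcal N_i$ of size $\kappa$, let $e_{i,S}$ be $1/n$ times the indicator that $S$ is the set of the $\kappa$ nearest training neighbors of $i$. Let $\gamma_{i,S}\in[-1,1]$ be the score of $i$ on this event, or zero if the event is impossible.

The function $e_{i,S}$ depends only on the labels of $\{i\}\cup\mathcal N_i$. We may therefore take $\omega_{(i,S),t}=n^{-1}\mathbf 1\{t\in\{i\}\cup\mathcal N_i\}$, which gives

$$
\Omega\le(1+\Gamma q)\,q^\kappa/n.
$$

The difference $a-\sum_{i,S}\gamma_{i,S}e_{i,S}$ is bounded in absolute value by the fraction of observations $i$ that have fewer than $\kappa$ training observations in $\mathcal N_i$. If $q=n-1$, this fraction is zero. Otherwise, the event for observation $i$ requires some $q-\kappa+1$ members of $\mathcal N_i$ to share its fold. This has probability at most

$$
\binom q{\kappa-1}k^{-(q-\kappa+1)}\le\frac1{ng}.
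$$

The fraction lies in $[0,1]$, so its second moment is also at most $1/(ng)$. Theorem 4 now gives

$$
\operatorname{Var}(\hat a_g)\le\frac1{\phi ng^2}+\frac{4c_k(1+\Gamma q)^2q^{2\kappa}}{(1-\phi)\,ng^2},
$$

as required.

There are at most $nq^\kappa$ functions $e_{i,S}$. Each is a scaled indicator that specified observations lie inside, or outside, the fold of $i$. Its conditional expectations are sums of at most $k$ hypergeometric probabilities, and so can be computed in polynomial time. ∎

### B.5 Proof of Theorem 5

*Step 1: The target.* Let $\pi=\bar y$ be the vector of type frequencies, and let $\Sigma=\operatorname{diag}(\pi)-\pi\pi^\top$. For the family (10),

$$
a(\mathsf r)=\frac1k\sum_j\Big\langle\pi+\Delta_j,\ W\Big(\pi-\frac{\Delta_j}{k-1}\Big)\Big\rangle=\langle\pi,W\pi\rangle-\frac{Q_W(\mathsf r)}{k(k-1)}.
$$

Thus Assumption 1 holds with $L=1$ whenever $\|W\|_{\mathrm{op}}\le1$. Since $\operatorname{Cov}(\Delta_j)=\frac{k-1}{n-1}\Sigma$,

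$$
\bar a=\langle\pi,W\pi\rangle-\frac{\operatorname{tr}(W\Sigma)}{n-1}.\tag{B.5}
$$

*Step 2: A Gaussian prior.* Let $W=sG$ for a constant $s>0$. Here $G$ is symmetric, with independent centered Gaussian entries on and above the diagonal, of variance two on the diagonal and one off it. Then $\operatorname{Var}(\operatorname{tr}(GB))=2\|B\|_F^2$ for every symmetric $B$. That is, $G$ is isotropic in the space of symmetric matrices.

Condition on the internal randomness of the procedure. Each fit reveals at most $Wz$, where $z$ is the training mean of the $y_i$. We also reveal $W\pi$. Let $\Pi$ be the projection onto the orthogonal complement of $\pi$ and the $m$ training means. Its null space has dimension at most $m+1=d/4$.

Each query is a function of the earlier answers. So, by induction on the number of queries, the conditional distribution of $G$ is the same as if the realized queries had been fixed in advance. The answers determine $G-\Pi G\Pi$ and leave $\Pi G\Pi$ an isotropic Gaussian on its subspace. By (B.5), $\bar a$ is conditionally Gaussian with variance

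$$
\frac{2s^2\|\Pi\Sigma\Pi\|_F^2}{(n-1)^2}.
$$

Since $\Pi\pi=0$, we have $\Pi\Sigma\Pi=\Pi\operatorname{diag}(\pi)\Pi$. By Cauchy's interlacing theorem, this matrix has at least $d/2-d/4=d/4$ eigenvalues of size at least $1/(2d)$. The conditional variance is therefore at least $s^2/(8dn^2)$.

A Gaussian variable lies at least half a standard deviation from any given point with probability greater than $0.6$. Hence, jointly over $G$ and the procedure,

$$
P\Big\{|\hat a-\bar a|\ge\frac{s}{2n\sqrt{8d}}\Big\}>0.6 .\tag{B.6}
$$

*Step 3: Selecting a matrix.* The expected operator norm of $G$ is at most a universal constant times $\sqrt d$, and $\mathbb E[G_{uv}^4]\le12$. By Markov's inequality, there is a universal constant $C_0$ such that

$$
\|G\|_{\mathrm{op}}\le C_0\sqrt d\qquad\text{and}\qquad\frac1{d^2}\sum_{u,v}G_{uv}^4\le C_0\tag{B.7}
$$

with probability at least $0.9$. By (B.6), some fixed $G$ satisfying (B.7) produces an error of at least $s/(2n\sqrt{8d})$ with probability at least $1/2$.

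Recall that $d\le8m$. Taking $s=1/(C_0\sqrt d)$ proves Part (i). Taking $s=1$ gives the error bound in Part (ii), and it remains to check sample stability.

Suppose that the types are independent and uniform. Replacing $q$ training observations changes a held-out score by $(n-b)^{-1}\sum_{h=1}^qX_h$, where $X_h=W_{U,V_h}-W_{U,V'_h}$ and all of the indices are independent and uniform on $[d]$. Given $U$, the $X_h$ are independent, identically distributed, and centered. By (B.7),

$$
\mathbb E\Big[\Big(\sum_{h=1}^qX_h\Big)^4\Big]\le3q^2\,\mathbb E[X_1^4]\le48\,C_0\,q^2 .
$$

This is the required bound in $L^4$, and it implies the bound in $L^2$. ∎
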